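\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\DD}{\mathbf{D}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Lip}{\mathrm{Lip}}
\DeclareMathOperator{\Tr}{Tr}

\title{Smoothness in time, space and Hurst parameter of the exit law of stochastic differential equations driven by a fractional Brownian motion}
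\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The regularity of the exit law of a Markov diffusion is a part of the theory of boundary value problems. No such theory is available when the noise has memory.

We consider multidimensional stochastic differential equations with smooth coefficients, driven by a fractional Brownian motion with Hurst parameter $H\in(\frac14,1)$, and stopped on a smooth non-characteristic boundary. We prove that the exit time has a $C^\infty$ density. Wherever H\"ormander's condition holds, the exit time and the exit position have a $C^\infty$ joint density, and the killed process has a $C^\infty$ density. All these densities are jointly smooth in time, space, the initial condition and $H$.

For elliptic equations in bounded domains the estimates are global in time. The fractional harmonic measure then has a smooth density, and the exit law has an expansion to every order in total variation around every value of $H$.
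\end{abstract}

\section{Introduction}

A default, a spike of a neuron or a chemical reaction is often modelled by the exit of a diffusion from a domain. If the noise is Brownian, the joint law of the exit time and the exit position is the Poisson kernel of a parabolic equation, and this kernel is smooth. For degenerate diffusions with a non-characteristic boundary, regularity results of this kind were obtained by means of Malliavin calculus by Ben Arous, Kusuoka and Stroock~\cite{BKS} and Cattiaux~\cite{Cat}. Their arguments use the Markov property.

Suppose now that the noise is a fractional Brownian motion $B^H$. Two questions arise. Does the exit law still have a smooth density? And how does it depend on $H$, which in practice is known only up to a statistical error?

The second question was raised by Richard and Talay~\cite{RT}, whose paper is the starting point of this one. For elliptic equations on the line, they proved that the Laplace transform of a first passage time differs from its Brownian value by $O(|H-\frac12|)$ when the Laplace variable is large enough. Under further conditions they reached all positive values of this variable. Their proof applies an It\^o formula to the solution of the Brownian boundary value problem. They leave open the analysis around $H\ne\frac12$, the sensitivity of the density, expansions in $H$, exit times in higher dimensions, and the removal of ellipticity.

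Other results on the dependence on $H$ concern $B^H$ with a deterministic drift, or regular functionals of the solution. Delorme and Wiese~\cite{DW} and Arutkin, Walter and Wiese~\cite{AWW} derived formal expansions in $H-\frac12$ for maxima and first passage times. Bisewski, D\k{e}bicki and Rolski~\cite{BDR} rigorously computed the first derivative at $\frac12$ of certain expected suprema. For rough differential equations, continuity in $H$ is studied in~\cite{DGMU}. Kwossek, Neuenkirch and Pr\"omel~\cite{KNP} state the differentiability in $H$ of the solution itself as an open problem.

As for the first question, the solution at a \emph{fixed} time has a smooth density under H\"ormander's condition~\cite{BH,HP,CHLT}. The supremum of a scalar fractional Brownian motion has a smooth density~\cite{LN}, and by self-similarity so does its first passage time at a level. Work on other hitting problems has produced tail exponents~\cite{Mo}, bounds on Laplace transforms~\cite{DN} and capacity estimates~\cite{BNOT,GW}. We know of no result on the smoothness of the exit law from a general domain when $H\neq\frac12$, even for a planar fractional Brownian motion.

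We answer both questions with one method. The exit law has a density which is smooth in all the variables at once, including $H$. The hypotheses are those of the Markov theory.

\paragraph{How can a singular functional have a smooth law?}
Exit times have only fractional regularity on Wiener space, even for Brownian motion~\cite{AMR}, and fractional Brownian motions with distinct Hurst parameters have mutually singular laws. Hence one can neither differentiate the functional nor use a likelihood ratio for the path.

However, very little of the path is needed to locate the exit. We show that it can be located to within $2^{-cN}$ by reading the solution at $2^{\epsilon N}$ adaptively chosen times, where $c$ is fixed and $\epsilon$ is arbitrarily small. We also show that differentiating the law of $Q$ readings with respect to a parameter costs essentially a power of $Q$, however close together the reading times are. The approximations thus converge exponentially fast, while their derivatives grow at an arbitrarily small exponential rate. By interpolation the limit is smooth. Smoothness in time and space follows by including a time dilation and a deformation of the domain among the parameters.

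Several ingredients are borrowed. Steps adapted to the distance to the boundary go back to Muller's walk on spheres~\cite{Mu}, and Walter and Wiese~\cite{WW} sample fractional first passage times efficiently by adaptive bisection. Balancing an approximation error against the growth of Malliavin weights is the interpolation method of Bally and Caramellino~\cite{BC}. Malliavin weights for sensitivities were popularised by~\cite{FLLLT}. What is new here is the bound on the number of readings, the control of the weights uniformly over all sets of reading times, and the conclusions drawn from them.

\paragraph{Organization of the paper.}
Section~\ref{sec:main} states the results. Section~\ref{sec:calc} proves that the flow is smooth in $H$. Section~\ref{sec:layer} shows that the solution rarely approaches the boundary before it exits. Sections~\ref{sec:ell} and~\ref{sec:deg} prove that expectations of functions of the stopped process are smooth in the parameters, first for elliptic equations and then for degenerate ones. Section~\ref{sec:dens} deduces the main results. Three technical lemmas are proved in the appendices.

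\paragraph{Notations.}
$C_b^\infty$ is the space of smooth functions which are bounded together with all their derivatives. The norm $\|f\|_{\Lip}$ is the sum of the supremum norm and the Lipschitz constant. We write $\DD$, $\delta$ and $(\mathbb D^{k,p},\|\cdot\|_{k,p})$ for the Malliavin derivative, the divergence and the Sobolev spaces of~\cite{Nu}. A family of random variables has \emph{bounded moments} if it is bounded in $L^p$ for every $p<\infty$. A star denotes transposition.

\section{Main results}\label{sec:main}

Let $B^H$ be an $m$-dimensional fractional Brownian motion with $H\in(\frac14,1)$. Consider the equation in $\R^d$
\begin{equation}\label{eq:sde}
X_t=x+\int_0^t b(X_s)\,ds+\int_0^t\sigma(X_s)\circ dB^H_s .
\end{equation}
It is understood in Young's sense for $H>\frac12$, and otherwise as a rough differential equation driven by the canonical geometric lift of $B^H$~\cite{FV}. For $H=\frac12$ it is a Stratonovich equation. Given an open set $\OO$ and $x\in\OO$, set
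\[
\tau=\inf\{t\ge0:\ X_t\notin\OO\}.
\]
We always assume the following.
\begin{enumerate}[label=(H\arabic*)]
\item The coefficients $b,\sigma$ are in $C_b^\infty$, and $\OO=\{\rho>0\}$ for some $\rho\in C_b^\infty$.
\item The boundary is non-characteristic: there is $\sigma_0>0$ such that $\nu:=\sigma^*\nabla\rho$ satisfies $|\nu|\ge\sigma_0$ on $\{|\rho|\le\sigma_0\}$.
\end{enumerate}
For a bounded smooth domain, (H2) says that at each boundary point some column of $\sigma$ is transversal to the boundary. Without it, $\tau$ can be deterministic.

Put $V_0=b$, and let $V_1,\dots,V_m$ be the columns of $\sigma$. Let $\mathcal V$ be the smallest set of vector fields which contains $V_1,\dots,V_m$ and is stable under $V\mapsto[V_i,V]$ for $0\le i\le m$. We denote by $\Sigma$ the open set where $\mathcal V$ spans $\R^d$, that is, where the parabolic H\"ormander condition holds.

\begin{theorem}\label{th:main}
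Assume \textup{(H1)} and \textup{(H2)}, and let $(H,x,t)$ range over $(\frac14,1)\times\OO\times(0,\infty)$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The measure $\PP(\tau\in dt)$ has a density which is $C^\infty$ in $(H,x,t)$. So does $\EE[f_0(X_\tau);\tau\in dt]$ for every $f_0\in C_b^\infty$.
\item With $dy$ denoting surface measure, there is a $C^\infty$ function $\mathsf k$ of $(H,x,t,y)$ such that
\[
\PP(\tau\in dt,\ X_\tau\in dy)=\mathsf k(H,x;t,y)\,dt\,dy\qquad\text{on }(0,\infty)\times(\partial\OO\cap\Sigma).
\]
\item On $\OO\cap\Sigma$, the measure $\PP(X_t\in dy,\ \tau>t)$ has a Lebesgue density which is $C^\infty$ in $(H,x,t,y)$.
\end{enumerate}
All derivatives of the densities in \textup{(i)} and \textup{(ii)} are $O(t^A)$ as $t\to0$ for every $A$, locally uniformly in the other variables.
\end{theorem}

Part (i) requires neither ellipticity nor a bracket condition. The second theorem concerns large times.

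\begin{theorem}\label{th:long}
Assume in addition that $\partial\OO$ is compact and that $\sigma\sigma^*$ is uniformly positive definite. The following bounds are uniform in $y$ and locally uniform in $(H,x)$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Every derivative of $\mathsf k$ grows at most polynomially in $t$. In particular, for bounded Borel $f$, the function $\EE[e^{-\lambda\tau}f(X_\tau);\tau<\infty]$ is $C^\infty$ in $(H,x,\lambda)$ for all $\lambda>0$.
\item Suppose that $\OO$ is bounded or, more generally, that $\PP(t<\tau<\infty)=O(t^{-A})$ for every $A$, locally uniformly in $(H,x)$. Then every derivative of $\mathsf k$ is $O(t^{-A})$ as $t\to\infty$ for every $A$. In particular, the harmonic measure $\PP(X_\tau\in dy,\ \tau<\infty)$ has a density which is $C^\infty$ in $(H,x,y)$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
Let $\mu^H$ be the law of $\tau\wedge T$ under the hypotheses of Theorem~\ref{th:main}, or the law of $(\tau,X_\tau)$ under those of Theorem~\ref{th:long}\textup{(ii)}, with a cemetery value on $\{\tau=\infty\}$. Then $H\mapsto\mu^H$ is $C^\infty$ in total variation norm. Thus for every $H_0\in(\frac14,1)$ there are signed measures $\mu_j$ such that, for every $k$,
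\[
\Big\|\mu^H-\sum_{j=0}^k(H-H_0)^j\mu_j\Big\|_{TV}=O(|H-H_0|^{k+1}).
\]
\end{corollary}

\begin{remark}
Take $d=m=1$, $\OO=(-\infty,1)$ and $\inf\sigma>0$. Theorem~\ref{th:long}(i) removes the restrictions of~\cite{RT} on the reference value of $H$ and on $\lambda$. If $\inf b>0$, the Lamperti transform gives $\{\tau>t\}\subset\{B^H_t<C-ct\}$ with $c>0$, so Corollary~\ref{cor} applies to the whole law of $\tau$. In this situation a rate in a weak metric was obtained in~\cite[Section~6.3]{RT} for $H<\frac12$, and the case $H>\frac12$ was left open. On the other hand, \cite{RT} needs only one or two derivatives of the coefficients and gives explicit exponential decay in $\sqrt\lambda$, which we do not track.

For $X=x+B^H$ in a half-line, Theorem~\ref{th:main}(i) shows that the density of the maximum has an asymptotic expansion in $H-\frac12$ to all orders, as the method of~\cite{DW} presupposes. We do not compute the coefficients.
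\end{remark}

\section{Stochastic calculus with a variable Hurst parameter}\label{sec:calc}

\subsection{The noise}

Let $W$ be an isonormal process on $\HH=L^2(\R;\R^m)$, and let $|\partial|^a$ be the Fourier multiplier $|\xi|^a$. We realise all the fractional Brownian motions at once by
\[
B_t^{H,i}=W\big(c_H|\partial|^{\frac12-H}\one_{[0,t]}e_i\big),\qquad c_H^2=\Gamma(2H+1)\sin(\pi H).
\]
Their increments are jointly stationary, and
\begin{equation}\label{eq:cov}
\EE[B_s^{H,i}B_t^{H',i}]=\frac{c_Hc_{H'}}{2c^2_{(H+H')/2}}\big(s^{H+H'}+t^{H+H'}-|t-s|^{H+H'}\big).
\end{equation}
We choose this coupling because \eqref{eq:cov} is symmetric in $(s,t)$.

A \emph{control} is a compactly supported function $\psi$ in the Sobolev space $W^{a,2}(\R;\R^m)$ for some $a\ge(H-\frac12)_+$. Step functions are controls. We set $\RR\psi=c_H^{-1}|\partial|^{H-\frac12}\psi\in\HH$. Then
\begin{equation}\label{eq:R}
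\langle\DD B^H_t,\RR\psi\rangle=\int_0^t\psi_r\,dr,\qquad\|\RR(\one_Ie_i)\|\le C|I|^{1-H}
\end{equation}
for every interval $I$, with $C$ locally bounded in $H$.

\subsection{Smoothness of the flow}

A \emph{smooth family} consists of smooth functions $H(\theta)\in(\frac14,1)$, $x(\theta)\in\OO$ and $V_i(\theta,z)$ of a parameter $\theta$ in an open subset of a Euclidean space. We require the $V_i$ to be $C_b^\infty$ in $(\theta,z)$, and (H2) to hold with a fixed $\sigma_0$. The function $\rho$ does not depend on $\theta$. We usually omit $\theta$, write $B=B^{H(\theta)}$, and put $B_t^0=t$.

Let $\Phi_{s,t}(z)$ be the flow of \eqref{eq:sde}, and let $J_{s,t}(z)=\nabla_z\Phi_{s,t}(z)$.

\begin{proposition}\label{prop:flow}
Let $U$ be a closed ball of parameters, $0<\gamma<\min_UH$ and $T_0>0$. Let $F_{s,t}(\theta,z)$ be any of $\Phi_{s,t}(z)-z$, $J_{s,t}(z)$ and $J_{s,t}(z)^{-1}$. The following hold uniformly in $s\ge0$ and $\theta\in U$.
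\begin{enumerate}[label=\textup{(\roman*)}]
\item $F_{s,t}$ is a smooth function of $(\theta,z)$ with values in every $\mathbb D^{k,p}$, and
\[
\sup_z\|\partial_{\theta,z}^\alpha(F_{s,t}-F_{s,t'})\|_{k,p}\le C_{\alpha,k,p}|t-t'|^\gamma,\qquad t,t'\in[s,s+T_0].
\]
\item The variables $\sup_z\|F_{s,\cdot}(\theta,z)\|_{C^\gamma[s,s+T_0]}$ have bounded moments.
\end{enumerate}
Moreover, for given $\theta,s,t$, almost surely for all $z$ and all controls $\psi$,
\begin{equation}\label{eq:DPhi}
\langle\DD\Phi_{s,t}(z),\RR\psi\rangle=J_{s,t}(z)\int_s^tJ_{s,r}(z)^{-1}\sigma(\Phi_{s,r}(z))\,\psi_r\,dr .
\end{equation}
\end{proposition}

\begin{proof}
By stationarity take $s=0$. Enlarging $\gamma$, assume $\gamma>\frac14$ and $\gamma\notin\{\frac13,\frac12\}$. In Steps 1--3 all Gaussian paths are replaced by their linear interpolations on a common dyadic grid. The bounds will not depend on the mesh.

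\emph{Step 1: A joint rough path.}
Let $W^{(1)},\dots,W^{(k)}$ be independent copies of $W$. Let $\mathbf z$ be the vector of the processes $\partial_H^jB^{H,i}$, $j\le k$, built from $W$ and from these copies. Fix $\beta\in(\frac14,\frac12)$ with $\beta<\min_UH$.

Let $w$ be a component of $\mathbf z$, or a sum or difference of two components. Before interpolation, \eqref{eq:cov} shows that $w$ has stationary increments with variance $v(t)=|t|^{2H}P(\log|t|)$, where $P$ is a polynomial. Hence $|v'(t)|\le C|t|^{2\beta-1}$ and $|v''(t)|\le C|t|^{2\beta-2}$ for $0<|t|\le T_0$. The total variation of $u\mapsto\EE[(w_t-w_r)w_u]$ on $[0,T_0]$ is therefore
\begin{equation}\label{eq:tv}
\tfrac12\int_0^{T_0}|v'(u-r)-v'(u-t)|\,du\le C|t-r|^{2\beta}.
\end{equation}
The bound persists after interpolation, with $3C$ in place of $C$. Indeed, interpolating in $u$ decreases total variation, and an interpolated increment is the sum of a grid increment and at most two fractions of one-step increments.

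Put $\varrho=1/(2\beta)<2$. By \eqref{eq:tv}, the covariance of $w$ has mixed $(1,\varrho)$-variation, and hence two-dimensional $\varrho$-variation, at most $C|t-r|^{1/\varrho}$ on $[r,t]^2$. For a Gaussian process with \emph{independent} components having this property, the iterated integrals of order $n\le3$ over $[r,t]$ have $L^2$ norm at most $C|t-r|^{n\beta'}$ for every $\beta'<\beta$~\cite[Chapter~15]{FV}.

The components of $\mathbf z$ are dependent, but the same bound holds. By Wick's formula,
\[
\int_{r<u_1<u_2<u_3<t}\dot z^a_{u_1}\dot z^b_{u_2}\dot z^c_{u_3}\,du
\]
is the sum of a term in the third chaos and three contractions. The $L^2$ norm of the first term is at most $\sqrt6$ times that of the integral of three independent copies of $z^a,z^b,z^c$. For the contraction of $z^a$ and $z^b$, put $w^\pm=z^a\pm z^b$. The symmetry of \eqref{eq:cov} gives
\[
4\,\EE[\dot z^a_{u_1}\dot z^b_{u_2}]=\EE[\dot w^+_{u_1}\dot w^+_{u_2}]-\EE[\dot w^-_{u_1}\dot w^-_{u_2}].
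\]
This contraction is thus a linear combination of the conditional expectations, given $z^c$, of the iterated integrals of $(\hat w^\pm,\hat w^\pm,z^c)$, where $\hat w^\pm$ is a copy of $w^\pm$ independent of $z^c$. These are covered by the independent case. The other two contractions and the integrals of order two are treated in the same way.

By hypercontractivity and Kolmogorov's criterion, the $\gamma$-H\"older rough path norm of $\mathbf z$ has bounded moments. For $\gamma>\frac12$ this is the ordinary H\"older norm, and Kolmogorov's criterion alone suffices.

\emph{Step 2: The Jacobian.}
By~\cite{FGGR}, the bound on the mixed variation implies that the Cameron--Martin space embeds in the paths of finite $q$-variation, where $1/q=\beta+\frac12$. The norm of the embedding is controlled by that bound. We have $q<2$ and $1/q+\beta>1$. Under these conditions, the estimates of Cass, Litterer and Lyons~\cite{CLL}, in the uniform form of~\cite{FR}, show that $\sup_{z,\,t\le T_0}(|J_{0,t}(z)|+|J_{0,t}(z)^{-1}|)$ has bounded moments. The $\gamma$-H\"older controlled path norms of $\Phi-z$, $J$ and $J^{-1}$ are bounded by polynomials in this supremum and the rough path norm of $B$.

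\emph{Step 3: Higher derivatives.}
We use independent copies to compute Hilbert--Schmidt norms, following Inahama~\cite{In}. If $F$ is a smooth function of finitely many Gaussian variables, then
\[
\|\DD^kF\|^2_{\HH^{\otimes k}}=\EE\Big[\Big|\partial_{a_1}\cdots\partial_{a_k}F\Big(W+\sum_la_lW^{(l)}\Big)\big|_{a=0}\Big|^2\ \Big|\ W\Big].
\]
So it suffices to bound the derivatives of $\Phi$ in $(\theta,z,a)$ at $a=0$. Such a derivative $\Phi'$ solves
\[
d\Phi'=\sum_{i=0}^m\nabla V_i(\Phi)\Phi'\,dB^i+\sum_lP_l\,dz^l .
\]
Here $z^l$ is time or a component of $\mathbf z$, and $P_l$ is a polynomial in derivatives of lower order whose coefficients are $C_b^\infty$ functions of $\Phi$. Thus
\[
\Phi'_t=J_{0,t}\Big(\Phi'_0+\sum_l\int_0^tJ_{0,r}^{-1}P_l\,dz^l_r\Big).
\]
Products, smooth functions and integrals of controlled paths obey polynomial bounds~\cite{FH}. By induction, the controlled norm of $\Phi'$ has bounded moments. This proves (i) and (ii) for the approximations; for $J^{-1}$, differentiate the matrix inverse.

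\emph{Step 4: Passage to the limit.}
For each $(\theta,z)$ the approximations converge in probability~\cite[Chapters~10 and~15]{FV}, hence in every $L^p$. They are bounded with all their derivatives in all the spaces $\mathbb D^{k,p}$. By interpolation, they converge with all their derivatives in these spaces, locally uniformly in $(\theta,z)$. This gives (i), and Fatou's lemma gives (ii). The approximations satisfy \eqref{eq:DPhi} with $\psi$ replaced by its averages on the grid, so \eqref{eq:DPhi} holds for each $(z,\psi)$. By continuity and separability it holds simultaneously for all of them.
\end{proof}

\section{Visits near the boundary before the exit}\label{sec:layer}

\subsection{Setting}

The following conventions hold in Sections~\ref{sec:layer}--\ref{sec:deg}. Fix a smooth family and a parameter $\theta_0$, and put $H_0=H(\theta_0)$. Let $\eta>0$ be small, with at least $\eta\le H_0^2/100$. Let $U$ be a small closed ball centred at $\theta_0$ on which $|H-H_0|\le\eta$. For a large integer $N$ and an integer $1\le T\le2^N$, set
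\[
\gamma=H_0-2\eta,\qquad K=2^{\lceil\eta N\rceil},\qquad\GG=2^{-N}\mathbb Z\cap[0,T],\qquad Y_t=\rho(X_t).
\]
Let $\tau_N$ be the first $t\in\GG$ with $Y_t\le0$, and $\tau_N=T$ if there is none. Note that
\begin{equation}\label{eq:loss}
\ell^{-H}\le K^3\ell^{-\gamma}\qquad\text{for }2^{-N}\le\ell\le1.
\end{equation}
Constants $C$ may depend on $\eta$, but not on $N$, $T$ or $\theta\in U$. \emph{The exponents $q_i$ and $c_k$ below do not depend on $\eta$.}

An event holds \emph{with overwhelming probability} (w.o.p.) if its complement has probability at most $C_A2^{-AN}$ for every $A$. We often use the following consequence of Markov's inequality. If at most $2^{CN}$ variables have bounded moments, then for every $\epsilon>0$ the maximum of their absolute values is $O(K^\epsilon)$ in every $L^p$, and is at most $K^\epsilon$ w.o.p. For instance, by Proposition~\ref{prop:flow}(ii), w.o.p.
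\begin{equation}\label{eq:holder}
|X_t-X_s|+|Y_t-Y_s|\le K|t-s|^\gamma\qquad\text{for }s,t\in[0,T],\ |t-s|\le1.
\end{equation}

\subsection{An anti-concentration estimate}

For a closed dyadic interval $I\subset[0,T]$ of length at least $2^{-N}$, put $M_I=\min_{I\cap\GG}Y$.

\begin{lemma}\label{lem:anti}
Let $I_1,\dots,I_n\subset(0,T]$ be disjoint closed dyadic intervals of the same length $\ell\in[2^{-N},K^{-1}]$. For all $r>0$ and $A>0$,
\[
\PP(0\le M_{I_i}\le r\text{ for all }i\le n)\le C_n(Kr\ell^{-H})^n+C_{n,A}2^{-AN}.
\]
\end{lemma}

\begin{proof}
We may assume that $Kr\ell^{-H}\le1$ and that the intervals are in increasing order. Choose a smooth $\zeta$ with $\one_{[0,r]}\le\zeta\le\one_{[-r,2r]}$. Put $Z(y)=\int_{-\infty}^y\zeta\le3r$ and $P_n=\prod_{i\le n}\zeta(M_{I_i})$.

Write $I_n=[s+\ell,s+2\ell]$. The other intervals lie in $[0,s]$. Let
\[
v=\ell^{-1}\RR\big(\one_{[s,s+\ell]}\,\nu(X_s)\big).
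\]
By \eqref{eq:DPhi}, $\DD X_t$ is orthogonal to each $\RR(\one_{[s,s+\ell]}e_i)$ for $t\le s$. Hence $\langle\DD P_{n-1},v\rangle=0$, and
\[
\delta(v)=\ell^{-1}\sum_i\nu_i(X_s)\,W\big(\RR(\one_{[s,s+\ell]}e_i)\big).
\]
By \eqref{eq:R}, $\ell^H\delta(v)$ has bounded moments. Proposition~\ref{prop:flow} also gives a variable $\Xi$ with bounded moments such that
\[
|Y_t-Y_s|+\big|\langle\DD Y_t,v\rangle-|\nu(X_s)|^2\big|\le\Xi\,\ell^\gamma\qquad\text{for }t\in I_n\cap\GG .
\]
W.o.p. the right-hand side is at most $K^{-\gamma/2}$. Now $M_{I_n}\in\mathbb D^{1,2}$, and its derivative is that of $Y_t$ at a minimising $t$. Since $r\le1/K$, (H2) shows that w.o.p. $P_n\ne0$ implies $\langle\DD M_{I_n},v\rangle\ge\sigma_0^2/2$. Up to errors $O(2^{-AN})$ we obtain
\[
\tfrac12\sigma_0^2\,\EE P_n\le\EE\big[P_n\langle\DD M_{I_n},v\rangle\big]=\EE\big[Z(M_{I_n})P_{n-1}\delta(v)\big]\le3rK\ell^{-H}\,\EE P_{n-1}.
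\]
The lemma follows by induction on $n$.
\end{proof}

\subsection{Sparsity of the visits}

For $0\le j\le N$ define
\[
\mathcal A_j=\{t\in\GG:\ t<\tau_N,\ Y_t\le3K2^{-j\gamma}\}.
\]

\begin{proposition}\label{prop:sparse}
Let $q_1=3+14/H_0$. W.o.p., for every $j\le N$, the set $\mathcal A_j$ meets at most $TK^{q_1}$ of the intervals $[i2^{-j},(i+1)2^{-j})$.
\end{proposition}

\begin{proof}
Fix $j$ and put $r=3K2^{-j\gamma}$. Let $i_*$ be the largest integer $i\ge1$ with $rK^{iH}\le K^{-3}$, and $i_*=0$ if there is none. By this definition and \eqref{eq:loss},
\begin{equation}\label{eq:istar}
2^{-j}\le K^{-i_*}\le K(3K^7)^{1/H}2^{-j}.
\end{equation}
In particular $i_*\le1/\eta$. Call a closed dyadic interval $I$ \emph{grazing} if $0<M_I\le r$.

Let $2\le i\le i_*$. Suppose that a dyadic interval of length $K^{1-i}$ contains $2n$ grazing intervals of length $K^{-i}$. Taking every second one yields $n$ disjoint intervals which do not contain $0$. By Lemma~\ref{lem:anti}, the probability that this happens somewhere in $[0,T]$ is at most
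\[
T2^NK^n\big(C_nK^{-2n}+C_{n,A'}2^{-A'N}\big).
\]
Given $A$, choose $n$ and then $A'$ so that this is $O(2^{-(A+1)N})$. Discard these events for all $i$ and $j$.

Let $n_i$ be the number of half-open dyadic intervals of length $K^{-i}$ which meet $\mathcal A_j$. At most one of them has $\tau_N$ in its closure, and the closures of the others are grazing. Hence $n_i\le(2n+1)n_{i-1}$ for $2\le i\le i_*$, while $n_0,n_1\le TK$. It follows that $n_{i_*}\le(2n+1)^{1/\eta}TK$. By \eqref{eq:istar}, $\mathcal A_j$ meets at most $C_ATK^{2+7/H}$ intervals of length $2^{-j}$. This is at most $TK^{q_1}$ once $N$ is large in terms of $A$.
\end{proof}

We shall read the path with the following step size. For $y>0$, let $\Delta(y)$ be the largest $2^{-j}$, $0\le j\le N$, such that $K2^{-j\gamma}\le y$. Put $\Delta(y)=2^{-N}$ if there is none. The function $\Delta$ does not depend on $\theta$. For $t\in\GG$ with $t<\tau_N$, it has two properties:
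\begin{equation}\label{eq:step}
\begin{aligned}
&\text{under \eqref{eq:holder}, }\ Y>0\text{ on }\GG\cap[t,t+\Delta(Y_t));\\
&\text{if }\Delta(Y_t)=2^{-j}\text{ with }j\ge1,\text{ then }t\in\mathcal A_j.
\end{aligned}
\end{equation}

\subsection{A criterion for smoothness}

For a bounded Lipschitz function $f$ on $[0,T]\times\R^d$, set
\[
\cE(\theta)=\EE f(\tau\wedge T,X_{\tau\wedge T}).
\]

\begin{lemma}\label{lem:disc}
With $c_*=H_0^2/10$, we have $|\cE(\theta)-\EE f(\tau_N,X_{\tau_N})|\le CT2^{-c_*N}\|f\|_{\Lip}$.
\end{lemma}

\begin{proof}
Let $\ell=2^{-\lceil H_0N/8\rceil}$ and assume \eqref{eq:holder}. Always $\tau\wedge T\le\tau_N$. If $\tau_N>\tau\wedge T+\ell$, then a closed dyadic interval $I\ni\tau$ of length $\ell$ satisfies $0<M_I\le K2^{-\gamma N}$. For large $N$ it does not contain $0$, because $\rho(x)>K\ell^\gamma$. By Lemma~\ref{lem:anti} with $n=1$, such an interval exists with probability at most $CTK^2\ell^{-2}2^{-\gamma N}\le CT2^{-H_0N/2}$. Otherwise the two arguments of $f$ differ by at most $\ell+K\ell^\gamma\le C2^{-c_*N}$.
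\end{proof}

\begin{lemma}\label{lem:crit}
Let $\|f\|_{\Lip}\le1$. Suppose that for every small $\eta$, and every large $N$ with $2^N\ge T$, there is $\cE_N\in C^\infty(U)$ such that
\begin{equation}\label{eq:crit}
\sup_U|\cE_N-\EE f(\tau_N,X_{\tau_N})|\le C2^{-N},\qquad\|\cE_N\|_{C^k(U)}\le C_kT^kK^{c_k}\quad(k\ge1).
\end{equation}
Then for every $k$ there is a ball around $\theta_0$ on which $\cE$ is $C^k$, with norm at most $CT^{k+2}$.
\end{lemma}

\begin{proof}
Choose $\eta$ with $\eta kc_{k+1}<c_*$. Lemma~\ref{lem:disc} and the interpolation inequality between $C^0(U)$ and $C^{k+1}(U)$ give
\[
\|\cE_{N+1}-\cE_N\|_{C^k(U)}\le CT^{k+1}\,2^{-N(c_*-\eta kc_{k+1})/(k+1)}.
\]
Sum from the first admissible $N$. For this $N$ we have $2^N\le CT$, so $\|\cE_N\|_{C^{k+1}(U)}\le CT^{k+2}$.
\end{proof}

\begin{remark}\label{rem:borel}
Suppose that $\partial_\theta^\alpha\EE[G(\xi)F]=\EE[G(\xi)F^\alpha]$ for all $\alpha$ and all $G\in C_c^\infty$, where each $\EE|F^\alpha|$ is bounded on $U$. By Taylor's formula and duality, the signed measure $\EE[F;\xi\in\cdot\,]$ is then a smooth function of $\theta$ in total variation. The identities therefore hold for all bounded Borel $G$.
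\end{remark}

\section{The elliptic case: Estimates with polynomial growth in time}\label{sec:ell}

\begin{proposition}\label{prop:ell}
Consider a smooth family for which $\sigma\sigma^*$ is uniformly positive definite and $x(\theta)$ is constant. Then $\cE$ is smooth and, locally uniformly in $\theta$,
\[
|\partial_\theta^\alpha\cE|\le C_\alpha T^{|\alpha|+2}\|f\|_{\Lip}\qquad\text{for all integers }T\ge1 .
\]
\end{proposition}

The derivatives of $X_t$ may grow exponentially in $t$. We avoid them by using only flows over intervals of length at most one.

\subsection{Preliminary results}

Say that a scalar or $\HH$-valued random field $F(\theta,z)$, $z\in\R^n$, has \emph{size} $a$ if it is smooth with values in every $\mathbb D^{k,p}$, and
\[
\sup_{\theta\in U,\,z}\|\partial^\alpha_{\theta,z}F\|_{k,p}\le C_{\alpha,k,p}\,a\qquad\text{for all }\alpha,k,p.
\]
Sizes multiply under products, and they are preserved by $\partial_\theta$ and by $\delta$. The following substitution rule is proved in Appendix~\ref{app:subst}.

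\begin{lemma}\label{lem:subst}
Let $F$ have size $a$, and let $Z(\theta)$ be an $\R^n$-valued variable which is smooth in $\theta$ with values in every $\mathbb D^{k,p}$. Then $F(Z)$ is smooth in the same sense, and $\partial_\theta$ and $\DD$ act on it by the chain rule. For $0<\epsilon<1$ we have $\|F(Z)\|_p\le Ca\,\|1+|Z|\|_{2p}^\epsilon$. If $F$ is $\HH$-valued, then
\[
\delta(F(Z))=(\delta F)(Z)-\sum_j\langle(\partial_{z_j}F)(Z),\DD Z^j\rangle .
\]
\end{lemma}

In the next lemma, one random variable controls all the partitions.

\begin{lemma}\label{lem:weights}
For every $k$ and $\theta\in U$ there is a variable $\Xi\ge0$, with $\|\Xi\|_2\le CK^{4k+2}$, which has the following property. Let $\pi=(0=t_0<\dots<t_Q)$ be points of $\GG$ with gaps at most $1$, let $X_\pi=(X_{t_1},\dots,X_{t_Q})$, and let $G$ be bounded and Borel. Then $\EE G(X_\pi)$ is smooth in $\theta$, and
\[
|\partial_\theta^\alpha\EE G(X_\pi)|\le Q^k\,\EE\big[|G(X_\pi)|\,\Xi\big],\qquad|\alpha|\le k.
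\]
\end{lemma}

\begin{proof}
\emph{Step 1: Local controls.}
Put $\sigma^+=\sigma^*(\sigma\sigma^*)^{-1}$. For $I=[s,t]$ with $s,t\in\GG$ and $0<|I|\le1$, define $u_I^i(z)=\RR\psi$, where
\[
\psi_r=\frac{\one_I(r)}{|I|}\,\sigma^+(\Phi_{s,r}(z))\,J_{s,r}(z)\,J_{s,t}(z)^{-1}\partial_{\theta_i}\Phi_{s,t}(z).
\]
Write $\Phi_I=\Phi_{s,t}$. By \eqref{eq:DPhi}, if $I'$ and $I$ have disjoint interiors,
\begin{equation}\label{eq:cancel}
\langle\DD\Phi_I(z),u_I^i(z)\rangle=\partial_{\theta_i}\Phi_I(z),\qquad\langle\DD\Phi_{I'}(z'),u_I^i(z)\rangle=0 .
\end{equation}

We claim that $u^i_I$ has size $K^4$. The factor $J_{s,t}^{-1}\partial_{\theta_i}\Phi_{s,t}$ has size $|I|^\gamma$ by Proposition~\ref{prop:flow}. Take $a=H_0/2$. For small $\eta$ we have $(H-\frac12)_+<a<\gamma\wedge\frac12$ on $U$. Rescale $I$ to $[0,1]$. By Proposition~\ref{prop:flow}(i) and Minkowski's inequality in the Gagliardo norm, the function $r\mapsto\one_I(r)\sigma^+(\Phi_{s,r})J_{s,r}$ becomes a $W^{a,2}(\R)$-valued field of size $1$. Each multiplier $|\xi|^{H-1/2}\log^j|\xi|$ maps the functions of $W^{a,2}$ supported in $[0,1]$ boundedly into $L^2$. Scaling back, every seminorm of $u_I^i$ is at most $C|I|^{\gamma-H}N^C$. The claim follows from \eqref{eq:loss}.

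\emph{Step 2: A derivation which fixes the readings.}
Write $I\in\pi$ for the intervals of $\pi$, and $s(I)$ for the left endpoint of $I$. Set
\[
u^i=\sum_{I\in\pi}u_I^i(X_{s(I)}),\qquad L_iF=\partial_{\theta_i}F-\langle\DD F,u^i\rangle .
\]
We have $L_iX_0=0$. For $I=[s,t]\in\pi$, the identity $X_t=\Phi_I(X_s)$ and \eqref{eq:cancel} give $L_iX_t=J_{s,t}(X_s)L_iX_s$. Hence $L_iX_\pi=0$. By \eqref{eq:DPhi}, $\DD X_{s(I)}$ is orthogonal to $u_I^i(z)$ for all $z$. Lemma~\ref{lem:subst} therefore gives $\delta(u^i)=\sum_{I\in\pi}(\delta u_I^i)(X_{s(I)})$. For smooth $G$ and $S$, duality yields
\begin{equation}\label{eq:ibp1}
\partial_{\theta_i}\EE[G(X_\pi)S]=\EE\big[G(X_\pi)\big(L_iS+S\,\delta(u^i)\big)\big].
\end{equation}

\emph{Step 3: Iteration.}
Take the derivatives in a fixed order. Define fields $F^\alpha_{I_1\dots I_j}(z_1,\dots,z_j)$ by $F^0_\emptyset=1$, by $F^\alpha_{I_1\dots I_j}=0$ for $j>|\alpha|$, and by
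\[
F^{\alpha+e_i}_{I_1\dots I_j}=\partial_{\theta_i}F^\alpha_{I_1\dots I_j}+\delta\big(F^\alpha_{I_1\dots I_{j-1}}(z_1,\dots,z_{j-1})\,u^i_{I_j}(z_j)\big).
\]
The last term is absent for $j=0$. These fields do not depend on $\pi$, and they have size $K^{4j}$. Since $L_iX_\pi=0$ and $\delta(Fu)=F\delta(u)-\langle\DD F,u\rangle$, induction in \eqref{eq:ibp1} gives
\[
\partial_\theta^\alpha\EE G(X_\pi)=\EE\Big[G(X_\pi)\sum_{j\le|\alpha|}\ \sum_{I_1,\dots,I_j\in\pi}F^\alpha_{I_1\dots I_j}(X_{s(I_1)},\dots,X_{s(I_j)})\Big].
\]
By Remark~\ref{rem:borel} this holds for bounded Borel $G$.

Let $\Xi$ be $k+1$ times the maximum of $|F^\alpha_{I_1\dots I_j}(X_{s(I_1)},\dots,X_{s(I_j)})|$ over $j\le|\alpha|\le k$ and over all intervals as in Step 1. We have $\|X_t\|_{2p}\le CT\le C2^N$. By Lemma~\ref{lem:subst} with $\epsilon=\eta$, each of these variables is $O(K^{4k+1})$ in every $L^p$. There are at most $2^{CN}$ of them, so $\|\Xi\|_2\le CK^{4k+2}$.
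\end{proof}

\subsection{Proof of Proposition~\ref{prop:ell}}

Let $\|f\|_{\Lip}\le1$. Define a walk by $t_0=0$ and $t_{i+1}=(t_i+\Delta(Y_{t_i}))\wedge T$. Stop it at the first index $Q$ for which $Y_{t_Q}\le0$ or $t_Q=T$, and put $\cE_N=\EE f(t_Q,X_{t_Q})$. By \eqref{eq:step}, $t_Q=\tau_N$ w.o.p. This gives the first condition in \eqref{eq:crit}.

For $j\ge1$, the times $t_i<\tau_N$ with $\Delta(Y_{t_i})=2^{-j}$ belong to $\mathcal A_j$ and lie in distinct half-open dyadic intervals of length $2^{-j}$. There are at most $T$ such times for $j=0$. By Proposition~\ref{prop:sparse}, $Q\le(N+1)TK^{q_1}$ w.o.p. Always $Q\le T2^N$, so $\|Q\|_p\le C_pTK^{q_1+1}$.

For each deterministic $\pi$, the event that the walk follows $\pi$ is of the form $\{X_\pi\in E_\pi\}$, with a Borel set $E_\pi$ which does not depend on $\theta$. Apply Lemma~\ref{lem:weights} to each $\pi$ and sum. The events are disjoint, so
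\[
|\partial_\theta^\alpha\cE_N|\le\EE[Q^k\,\Xi]\le CT^kK^{k(q_1+5)+2},\qquad|\alpha|\le k.
\]
Lemma~\ref{lem:crit} now applies at every $\theta_0$ and for every $k$. \qed

\section{The degenerate case: Non-characteristic boundaries}\label{sec:deg}

In this section $T$ is fixed, and constants may depend on it.

\begin{proposition}\label{prop:deg}
Consider a smooth family. Let $f_0\in C_b^\infty(\R^d)$ and $\varphi\in C_b^\infty(\R^d;\R^n)$, and assume one of the following.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $n=0$.
\item The support of $f_0$ is compact. On it, H\"ormander's condition holds for every $\theta$, and $\nabla\rho,\nabla\varphi_1,\dots,\nabla\varphi_n$ are linearly independent.
\item The support of $f_0$ is a compact subset of $\OO$. On it, H\"ormander's condition holds for every $\theta$, and $\nabla\varphi_1,\dots,\nabla\varphi_n$ are linearly independent.
\end{enumerate}
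If $f(t,y)=g(t,\varphi(y))f_0(y)$, then $\cE$ is smooth and $|\partial_\theta^\alpha\cE|\le C_\alpha\|g\|_{\Lip}$, locally uniformly in $\theta$.
\end{proposition}

We can no longer read the whole vector $X_t$ at nearby times, so we read only $Y_t$. We do this only near the boundary, where (H2) is available. The decision to read is made through a smooth partition of unity.

\subsection{A localized walk}

Fix an integer $q_2\ge2(q_1+4)/H_0$, and put
\[
\ell=K^{-q_2},\qquad r=K\ell^\gamma .
\]
For small $\eta$ and large $N$ we have $\ell\ge2^{-N}$ and $\ell^\gamma\le K^{-q_1-4}$. A \emph{cell} is a closed dyadic interval of length $\ell$ in $[0,T]$. Let $\chi:\R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. For a set $S$ of cells put
\[
w_S=\prod_{I\in S}\chi(Y_{s(I)}/r)\prod_{I\notin S}\big(1-\chi(Y_{s(I)}/r)\big).
\]
Then $\sum_Sw_S=1$. Regard $w_S$ as a function of the $T/\ell$ variables $Y_{s(I)}$. For a fixed multi-index $\beta$, the sum $\sum_S|\partial^\beta w_S|$ factorises over the cells, and each undifferentiated cell contributes $1$. Hence
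\begin{equation}\label{eq:wS}
\sum_S\sum_{|\beta|\le j}|\partial^\beta w_S|\le C_j(r\ell)^{-j}.
\end{equation}

The \emph{$S$-walk} visits the cells of $S$ in increasing order. In each cell it starts at the left endpoint and moves from $t$ to $t+\Delta(Y_t)$, the last step being truncated at the right endpoint. It reads $Y$ at every point it visits. It stops at the first non-positive reading and returns that time. If there is none, it returns $T$.

Its \emph{record} $\pi=(t_1<\dots<t_Q;\hat t)$ lists the reading times and the returned time. To a deterministic record we attach the vector
\[
\xi_\pi=\Big(Y_{t_1},\ \frac{Y_{t_2}-Y_{t_1}}{(t_2-t_1)^\gamma},\ \dots,\ \frac{Y_{t_Q}-Y_{t_{Q-1}}}{(t_Q-t_{Q-1})^\gamma},\ \varphi(X_{\hat t})\Big)
\]
and its Malliavin matrix $\Gamma_\pi=(\langle\DD\xi_\pi^a,\DD\xi_\pi^b\rangle)_{a,b}$. The event that the $S$-walk has record $\pi$ is of the form $\{\xi_\pi\in E_{S,\pi}\}$, with a Borel set $E_{S,\pi}$ which does not depend on $\theta$.

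\subsection{The key lemma: Non-degeneracy of the readings}

Put $J_t=J_{0,t}(x)$, $A_t=J_t^{-1}\sigma(X_t)$ and $P_t=\nabla\rho(X_t)^*J_t$. By \eqref{eq:DPhi},
\begin{equation}\label{eq:DY}
\langle\DD X_t,\RR\psi\rangle=J_t\int_0^tA_u\psi_u\,du,\qquad\langle\DD Y_t,\RR\psi\rangle=P_t\int_0^tA_u\psi_u\,du.
\end{equation}
W.o.p. the $C^\gamma[0,T]$ norms of $J$, $J^{-1}$, $A$ and $P$ are at most $K$. In cases (b) and (c) we need the following quantitative form of H\"ormander's theorem, proved in Appendix~\ref{app:horm}.

\begin{lemma}\label{lem:horm}
Let $O$ be a compact set on which H\"ormander's condition holds at $\theta_0$. There is $c$, independent of $\eta$, such that the following holds w.o.p. if $U$ is small. For every cell $I$ with $X_{s(I)}\in O$ and every $e\in\R^d$, some step function $\psi$ supported in $I$ satisfies $\int A_u\psi_u\,du=e$ and $\|\RR\psi\|\le\ell^{-c}|e|$.
\end{lemma}

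\begin{lemma}\label{lem:key}
There is $q_3$ such that, w.o.p., the record of the $S$-walk has the following properties for every $S$ with $w_S>0$:
\[
\hat t=\tau_N,\qquad Q\le K^{q_1+1},\qquad\Tr\Gamma_\pi^{-1}\le K^{q_3}\ \text{ if }f_0(X_{\tau_N})\ne0 .
\]
\end{lemma}

\begin{proof}
We argue pathwise. Assume \eqref{eq:holder}, the above H\"older bounds, and the conclusion of Proposition~\ref{prop:sparse}. In cases (b) and (c), assume also the conclusion of Lemma~\ref{lem:horm} for a compact neighbourhood $O$ of the support of $f_0$.

\emph{Step 1: The record.}
If $Y_{\tau_N}\le0$, the cell with $s(I)<\tau_N\le s(I)+\ell$ has $Y_{s(I)}\le r$, so it belongs to $S$. With \eqref{eq:step} this gives $\hat t=\tau_N$ in all cases. Every visited cell has $0<Y_{s(I)}<2r$. Hence $|Y_t|\le3r$ at each reading time $t$. In particular $|\nu(X_t)|\ge\sigma_0$ there, and $0$ is not a reading time.

The reading times $t<\tau_N$ with $\Delta(Y_t)\wedge\ell=2^{-j}$ belong to $\mathcal A_j$, and they lie in distinct half-open dyadic intervals of length $2^{-j}$. Thus $Q\le1+(N+1)TK^{q_1}\le K^{q_1+1}$.

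\emph{Step 2: Moving the readings.}
For $y=(y_{t_1},\dots,y_{t_Q})\in\R^Q$, define
\[
\|y\|=\max_i|y_{t_i}|\ \vee\max_{i:\ t_i-t_{i-1}\le\ell}\Big(\frac{\ell}{t_i-t_{i-1}}\Big)^{\gamma}|y_{t_i}-y_{t_{i-1}}| .
\]
Call \emph{nodes} the reading times and the multiples of $\ell$ in $[0,\tau_N]$. The time $\tau_N$ is a node. Two consecutive nodes are at distance exactly $\ell$, unless both are reading times. Let $h$ be linear between nodes, with
\[
h_t=y_t\,\frac{\nu(X_t)}{|\nu(X_t)|^2}\ \text{ at reading times},\qquad h_t=0\ \text{ at the other nodes}.
\]
Let $\dot h=0$ outside $[0,\tau_N]$. Since $K\ell^\gamma\le1$, consecutive nodes $s<t$ satisfy $|h_t-h_s|\le C\|y\|((t-s)/\ell)^\gamma$. Also, $h$ vanishes on all but at most $2Q$ of the intervals between nodes. By \eqref{eq:R} and \eqref{eq:loss},
\begin{equation}\label{eq:cost1}
\|\RR\dot h\|\le CQK^3\ell^{-\gamma}\|y\|.
\end{equation}

Put $E_t=\int_0^tA_u\dot h_u\,du-A_th_t$. For consecutive nodes,
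\[
E_t-E_s=\int_s^t(A_u-A_t)\dot h_u\,du-(A_t-A_s)h_s,\qquad\text{so}\qquad|E_t-E_s|\le CK(t-s)^\gamma\|y\|.
\]
Summing over the intervals where $h\ne0$ gives $|E_t|\le CQK\ell^\gamma\|y\|$ at all nodes. Since $P_tA_t=\nu(X_t)^*$, formula \eqref{eq:DY} gives, at reading times,
\[
\langle\DD Y_t,\RR\dot h\rangle=y_t+(\mathcal B_1y)_t,\qquad(\mathcal B_1y)_t:=P_tE_t .
\]
Consecutive reading times at distance at most $\ell$ are consecutive nodes. The bounds on $E$ and $P$ therefore yield
\[
\|\mathcal B_1y\|\le CQK^2\ell^\gamma\|y\|\le CK^{-1}\|y\|.
\]
The derivative of $\varphi(X_{\hat t})$ in the direction $\RR\dot h$ is
\[
\mathcal B_3y:=\nabla\varphi(X_{\hat t})\big(\sigma(X_{\hat t})h_{\hat t}+J_{\hat t}E_{\hat t}\big),\qquad|\mathcal B_3y|\le C\|y\|.
\]

\emph{Step 3: Moving the final position.}
This step is void in case (a). Assume $f_0(X_{\hat t})\neq0$, and put $\ell_1=(2Q+2)\ell$. Then $K\ell_1^\gamma\le CK^{-2}$, so \eqref{eq:holder} forces $\hat t\ge\ell_1$. Each reading time lies in at most two cells. Hence some cell $I\subset[\hat t-\ell_1,\hat t]$ contains no reading time. By \eqref{eq:holder}, $X_{s(I)}\in O$.

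Given $v\in\R^n$, choose $e\in\R^d$ linearly in $v$ so that
\[
\nabla\varphi(X_{\hat t})J_{\hat t}\,e=v,\qquad|e|\le CK|v|,\qquad\text{and in case (b)}\quad P_{\hat t}\,e=0 .
\]
Apply Lemma~\ref{lem:horm} to a basis of $\R^d$. This gives a step function $\psi$ supported in $I$, linear in $v$, with $\int A\psi=e$ and
\begin{equation}\label{eq:cost2}
\|\RR\psi\|\le CK\ell^{-c}|v|.
\end{equation}
In the direction $\RR\psi$, the derivative of $\varphi(X_{\hat t})$ is $v$. Let $\mathcal B_2v$ be the vector of derivatives of the readings. Its entries vanish before $I$ and equal $P_te$ after $I$.

In case (c), $Y_{\hat t}$ is bounded below by a positive constant. So there is no reading time after $I$, and $\mathcal B_2=0$. In case (b), $P_te=(P_t-P_{\hat t})e$, and reading times on opposite sides of $I$ are more than $\ell$ apart. Therefore
\[
\|\mathcal B_2v\|\le CK^2\ell_1^\gamma|v|\le CK^{-1}|v|.
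\]

\emph{Step 4: Inversion.}
The direction $\RR(\dot h+\psi)$ moves the readings and $\varphi(X_{\hat t})$ by
\[
\begin{pmatrix}\mathrm{Id}+\mathcal B_1&\mathcal B_2\\ \mathcal B_3&\mathrm{Id}\end{pmatrix}\begin{pmatrix}y\\ v\end{pmatrix}.
\]
Since $\mathcal B_1,\mathcal B_2=O(K^{-1})$ and $\mathcal B_3=O(1)$, this operator has an inverse of norm $O(1)$ for large $N$.

A variation $z$ of $\xi_\pi$ corresponds to a variation of the readings of norm at most $CQ|z|$. By \eqref{eq:cost1} and \eqref{eq:cost2}, for every $z$ there is thus $u\in\HH$ with $\langle\DD\xi_\pi,u\rangle=z$ and $\|u\|\le K^{q}|z|$, where $q$ does not depend on $\eta$. Then $|z|^2\le(z^*\Gamma_\pi z)^{1/2}\|u\|$. Hence $\Gamma_\pi\ge K^{-2q}\,\mathrm{Id}$, and $\Tr\Gamma_\pi^{-1}\le(Q+n)K^{2q}$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:deg}}

By homogeneity assume $\|g\|_{\Lip}\le1$ and $\|f\|_{\Lip}\le1$. Put $\Lambda=K^{q_3}$, after enlarging $q_3$ so that $\Lambda\ge T/\ell+K^{q_1+1}+n$. Let $\chi_\pi=\chi(\Lambda^{-1}\Tr\Gamma_\pi^{-1})$, with $\chi_\pi=0$ if $\Gamma_\pi$ is singular and $\chi_\pi=1$ if $\xi_\pi$ is empty. Define
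\[
\cE_N=\sum_S\ \sum_{\pi:\ Q\le K^{q_1+1}}\EE\Big[\one_{E_{S,\pi}}(\xi_\pi)\,g(\hat t,\varphi(X_{\hat t}))\ \chi_\pi\,w_S\,f_0(X_{\hat t})\Big].
\]
The sum of the integrands is bounded by $\|f_0\|_\infty$. By Lemma~\ref{lem:key} it equals $f(\tau_N,X_{\tau_N})$ w.o.p. This is the first condition in \eqref{eq:crit}.

For the second condition, let $\mathcal F_0$ consist of the variables $Y_t$, $\varphi_a(X_t)$, $f_0(X_t)$ and $(Y_t-Y_s)/(t-s)^\gamma$, for times in $\GG$ with $s<t$. Obtain $\mathcal F_{j+1}$ from $\mathcal F_j$ by adding
\[
\partial_{\theta_i}F,\qquad\langle\DD F,\DD F'\rangle,\qquad\delta\DD F\qquad(F,F'\in\mathcal F_j).
\]
By Proposition~\ref{prop:flow}, $\mathcal F_j$ consists of at most $2^{C_jN}$ variables with bounded moments. So $\Xi_j=1+\max_{\mathcal F_j}|F|$ is $O(K)$ in every $L^p$.

Fix $S$ and $\pi$, and drop the index $\pi$. A \emph{monomial of order $j$} is a product of a constant in $[-1,1]$, of $\chi^{(l)}(\Lambda^{-1}\Tr\Gamma^{-1})\,\partial^\beta w_S$ with $l,|\beta|\le j$, of at most $j$ entries of $\Gamma^{-1}$, and of at most $j$ elements of $\mathcal F_j$. Because of the cutoff, it is smooth in $\theta$ with values in every $\mathbb D^{k,p}$. It is bounded by $C_j(2\Lambda\Xi_j)^j|\partial^\beta w_S|$.

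For a monomial $F$ and a smooth $G$, the usual integration by parts gives $\partial_{\theta_i}\EE[G(\xi)F]=\EE[G(\xi)\mathcal L_iF]$, where
\[
\mathcal L_iF=\partial_{\theta_i}F+\sum_{a,b}\Big(F\,\Gamma^{-1}_{ab}\,\partial_{\theta_i}\xi^b\ \delta\DD\xi^a-\big\langle\DD\big(F\,\Gamma^{-1}_{ab}\,\partial_{\theta_i}\xi^b\big),\DD\xi^a\big\rangle\Big).
\]
Use Leibniz's rule and $d\Gamma^{-1}=-\Gamma^{-1}(d\Gamma)\Gamma^{-1}$. Each index takes at most $\Lambda$ values. So $\mathcal L_i$ turns a monomial of order $j$ into a sum of at most $C_j\Lambda^5$ monomials of order $j+3$.

Start from the monomial $\chi_\pi w_Sf_0(X_{\hat t})$, of order one, and iterate at most $k$ times. By Remark~\ref{rem:borel} we may take $G(\xi)=\one_{E_{S,\pi}}(\xi)g(\hat t,\varphi(X_{\hat t}))$. For fixed $S$, the events $\{\xi_\pi\in E_{S,\pi}\}$ are disjoint. Summing first over $\pi$ and then over $S$, we obtain with $j=3k+1$
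\[
\|\cE_N\|_{C^k(U)}\le C\Lambda^{5k+j}\sup_U\EE\Big[\Xi_j^j\sum_S\sum_{|\beta|\le j}|\partial^\beta w_S|\Big]\le C\Lambda^{5k+j}K^j(r\ell)^{-j}.
\]
The last inequality uses \eqref{eq:wS}. As $r\ge\ell=K^{-q_2}$, the bound is $CK^{c_k}$ with $c_k$ independent of $\eta$. Lemma~\ref{lem:crit} completes the proof. \qed

\section{Application to densities: Proofs of the main results}\label{sec:dens}

Propositions~\ref{prop:ell} and~\ref{prop:deg} bound derivatives of all orders in $\theta$ by a single derivative of the test function. This is what forces the densities to be smooth.

\begin{lemma}\label{lem:fourier}
Let $\mu_\lambda$ be finite signed measures on an open set $\mathcal Q\subset\R^n$, indexed by $\lambda$ in a ball. Suppose that for every $g\in C_c^\infty(\mathcal Q)$ the function $\lambda\mapsto\mu_\lambda(g)$ is smooth, and that
\[
|\partial_\lambda^\alpha\mu_\lambda(\partial^\beta g)|\le M_{|\alpha|+|\beta|}\|g\|_{\Lip}
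\]
for a non-decreasing sequence $(M_k)$. Then $\mu_\lambda$ has a density which is jointly smooth in $\lambda$ and the space variable. Over each compact subset of $\mathcal Q$, its $C^k$ norm is at most $CM_{k+n+2}$.
\end{lemma}

\begin{proof}
Let $\zeta\in C_c^\infty(\mathcal Q)$ and $e_\xi(w)=e^{i\xi\cdot w}$. The function $\zeta\partial^\beta e_\xi$ is a linear combination of the functions $\partial^{\beta'}(e_\xi\partial^{\beta-\beta'}\zeta)$, $\beta'\le\beta$. Hence $|\partial_\lambda^\alpha\mu_\lambda(\zeta e_\xi)|\le CM_{|\alpha|+j}(1+|\xi|)^{1-j}$ for every $j$. Conclude by Fourier inversion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By self-similarity, $(X_{\kappa t})_{t\ge0}$ has the law of the solution of \eqref{eq:sde} with coefficients $\kappa b$ and $\kappa^H\sigma$. Its image by a diffeomorphism solves the equation whose vector fields are the push-forwards of these. Fix $H_0$, $x_0\in\OO$ and $t_0>0$.

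We begin with (ii). Let $y_0\in\partial\OO\cap\Sigma$. Choose $\varphi\in C_b^\infty(\R^d;\R^{d-1})$ so that $(\varphi,\rho)$ is a chart on a neighbourhood $O_1\Subset\Sigma$ of $y_0$ with $x_0\notin\overline{O_1}$. Take open sets $y_0\in O_3\Subset O_2\Subset O_1$ and three smooth compactly supported functions:
\begin{itemize}
\item $\zeta_1$, supported in $O_1$ and equal to $1$ on $O_2$;
\item $f_0$, supported in $O_2$ and equal to $1$ on $O_3$;
\item $\zeta_0$, supported in $\OO\setminus\overline{O_1}$ and equal to $1$ near $x_0$.
\end{itemize}
For $\theta=(H,x,\log\kappa,a)$ near $(H_0,x_0,0,0)$, with $a\in\R^{d-1}$, define a diffeomorphism $\Psi_\theta$ of $\R^d$. In the chart it is $(\varphi,\rho)\mapsto(\varphi-a\zeta_1,\rho)$. Outside $O_1$ it is $z\mapsto z-(x-x_0)\zeta_0(z)$. It preserves $\OO$ and sends $x$ to $x_0$.

Thus $\Psi_\theta(X_{\kappa\cdot})$ has the law of a smooth family with constant initial condition $x_0$. Its exit time is $\tau/\kappa$. Hypothesis (H2), and H\"ormander's condition on the support of $f_0$, persist for $\theta$ near the base point.

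Let $\mu_{H,x}$ be the law of $(\log\tau,\varphi(X_\tau))$ on $\{\tau<\infty,\ X_\tau\in O_1\}$. Put
\[
\mathcal Q=(\log t_0-1,\log t_0+1)\times\varphi(O_3\cap\partial\OO),\qquad T=\lceil et_0\rceil .
\]
For $g\in C_c^\infty(\mathcal Q)$ take $f(t,y)=g(\log t,\varphi(y))f_0(y)$, which vanishes at $t=T$. For $\theta$ near the base point,
\[
\cE(\theta)=\int g\big(w-(\log\kappa,a)\big)\,\mu_{H,x}(dw).
\]
Differentiate at $(\log\kappa,a)=0$. Proposition~\ref{prop:deg}(b) gives the hypothesis of Lemma~\ref{lem:fourier} with $\lambda=(H,x)$. This proves the smoothness of $\mathsf k$.

For $t_0\le1/e$ we have $T=1$, so we can take $M_k=C_k/t_0$. On the other hand, $\mu_{H,x}(\mathcal Q)\le\PP(\tau\le et_0)=O(t_0^A)$ for every $A$, by Proposition~\ref{prop:flow}(ii). The Gagliardo--Nirenberg inequality between $L^1$ and $C^{k+1}$, on a box of fixed size in the variables $(H,x,w)$, shows that the $C^k$ norm of the density is $O(t_0^A)$ for every $A$. Returning from $\log t$ to $t$ costs a fixed power of $t_0$.

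Part (i) is proved in the same way without $\Psi_\theta$ and $a$, using Proposition~\ref{prop:deg}(a).

For (iii), let $y_0\in\OO\cap\Sigma$, and take $y_0\in O_3\Subset O_2\Subset O_1\Subset\OO\cap\Sigma$ with $\zeta_1,f_0$ as above. Let $\varphi(y)=y$ on $O_1$, and $\Psi_a(z)=z-a\zeta_1(z)$ for small $a\in\R^d$. Use the family $\Psi_a(X_{\kappa\cdot})$ with $\kappa$ near $t_0$, the horizon $T=1$, and $f=(g\circ\varphi)f_0$ with $g\in C_c^\infty(O_3)$. Then $\cE=\EE[g(X_\kappa-a);\tau>\kappa]$. Apply Proposition~\ref{prop:deg}(c), and Lemma~\ref{lem:fourier} with $\lambda=(H,x,\kappa)$.
\end{proof}

For bounded domains we need a tail estimate, proved in Appendix~\ref{app:tail}.

\begin{lemma}\label{lem:tail}
If $\OO$ is bounded and $\sigma\sigma^*$ is uniformly positive definite, then $\PP(\tau>T)=O(T^{-A})$ for every $A$, uniformly in $x$ and locally uniformly in $H$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:long} and Corollary~\ref{cor}]
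Under the hypotheses of Theorem~\ref{th:long}, $\Sigma=\R^d$ and the family constructed above for part (ii) is uniformly elliptic. By Proposition~\ref{prop:ell}, we can take $M_k=C_kt_0^{k+2}$ for $t_0\ge1$. Lemma~\ref{lem:fourier} and the compactness of $\partial\OO$ give the polynomial bounds.

Under the hypothesis of Theorem~\ref{th:long}(ii), which holds for bounded $\OO$ by Lemma~\ref{lem:tail}, we have $\mu_{H,x}(\mathcal Q)=O(t_0^{-A})$ for every $A$. The Gagliardo--Nirenberg inequality then gives the rapid decay of all derivatives.

The remaining assertions follow by integrating the densities and their Taylor expansions. The atom at $T$, or at the cemetery, carries the complementary mass and is therefore smooth as well.
\end{proof}

\section{Conclusion and perspectives}

The qualitative regularity of the exit law does not depend on the Markov property. Under the classical hypotheses, the fractional Poisson kernel and the killed density are smooth. They are also smooth in $H$, and $H=\frac12$ plays no special role.

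We have not estimated how the constants grow with the order of differentiation, so analyticity of the kernel in $H$ is not addressed. Our large-time bounds require ellipticity, and it would be natural to extend them to the hypoelliptic case. Finally, the coefficients $\mu_j$ of Corollary~\ref{cor} at $H_0=\frac12$ remain to be expressed through Brownian quantities and compared with~\cite{DW,AWW}.

\appendix

\section{Proof of Lemma~\ref{lem:subst}}\label{app:subst}

Let $E$ be the Hilbert space of functions on $\R^n$ with squared norm $\sum_{|\beta|\le l}\int|\partial^\beta f|^2(1+|z|)^{-n-1}dz$. By Minkowski's inequality, $F$ is a smooth function of $\theta$ with values in $\mathbb D^{k,p}(E)$, or in $\mathbb D^{k,p}(\HH\otimes E)$.

By Sobolev's embedding, evaluation at $z$ is the scalar product with an element $\mathsf e_z\in E$. The map $z\mapsto\mathsf e_z$ has as many derivatives of polynomial growth as we wish, if $l$ is large. Since $F(Z)=\langle F,\mathsf e_Z\rangle_E$, the smoothness and the chain rules follow from the product rule.

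If $F=uf$ with $f\in E$ deterministic, the formula for the divergence is the identity $\delta(f(Z)u)=f(Z)\delta(u)-\langle\DD f(Z),u\rangle$. The general case follows by expanding $F$ in an orthonormal basis of $E$.

Finally, for $q>n/\epsilon$, Sobolev's embedding on unit balls gives
\[
\sup_z\,(1+|z|)^{-\epsilon q}|F(z)|^q\le C\int(1+|z|)^{-\epsilon q}\big(|F|^q+|\nabla_zF|^q\big)\,dz .
\]
The expectation of the right-hand side is at most $Ca^q$. Take $q\ge2p$ and apply H\"older's inequality. \qed

\section{Proof of Lemma~\ref{lem:horm}}\label{app:horm}

We use the H\"older roughness argument of~\cite{HP,CHLT}, keeping track of powers of $\ell$. Fix $\frac14<\beta<H_0<\beta'<2\beta\wedge1$, and put $\beta_0=\beta\wedge\frac3{10}$. For small $\eta$ we have $\beta<H<\beta'$ on $U$.

\emph{Roughness.}
Let $I'$ be a dyadic interval of length $h\le\ell$, and let $u\in\R^m$ be a unit vector. The increments of $u\cdot B$ over $n$ equal parts of $I'$ form $h^H$ times a non-degenerate Gaussian vector, whose covariance is continuous in $H$. So the oscillation of $u\cdot B$ on $I'$ is at most $3h^{\beta'}$ with probability at most $C_nh^{n(\beta'-H)}$.

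Take a union bound over $h$, over $I'$, and over an $h^2$-net of the sphere. The integer $n$ is arbitrary, and w.o.p. the oscillation of $B$ on $[0,T]$ is at most $\ell^{-1}$. Hence w.o.p., for all such $I'$, all $s\in I'$ and all $u\in\R^m$,
\begin{equation}\label{eq:rough}
\max_{t\in I'}|u\cdot(B_t-B_s)|\ge h^{\beta'}|u|.
\end{equation}

\emph{Brackets.}
Fix a cell $I$ and a unit vector $w\in\R^d$. For $V\in\mathcal V$ put $Z^V_t=w^*J_t^{-1}V(X_t)$ and $\|Z^V\|=\sup_I|Z^V|$. Then $dZ^V=\sum_{i=0}^mZ^{[V_i,V]}dB^i$. Only finitely many $V$ will be used. The Euler expansions of orders one and three~\cite[Chapter~10]{FV} have remainder constants with bounded moments, by Step~2 of the proof of Proposition~\ref{prop:flow}. So w.o.p., for all $I$, $w$ and $s,t\in I$,
\begin{align*}
\Big|Z^V_t-Z^V_s-\sum_{i=1}^mZ_s^{[V_i,V]}(B^i_t-B^i_s)\Big|&\le\ell^{-1}|t-s|^{2\beta\wedge1},\\
\big|Z^V_t-Z^V_s-Z_s^{[V_0,V]}(t-s)\big|&\le\ell^{-1}\max_{V'}\|Z^{V'}\|+\ell^{-1}|t-s|^{4\beta_0}.
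\end{align*}
Here $V'$ ranges over the brackets of $V$ with one, two or three of $V_1,\dots,V_m$. Together with \eqref{eq:rough}, this gives for every dyadic $h\le\ell/2$
\begin{align*}
\|Z^{[V_i,V]}\|&\le2h^{-\beta'}\|Z^V\|+\ell^{-1}h^{(2\beta\wedge1)-\beta'}\qquad(i\ge1),\\
\|Z^{[V_0,V]}\|&\le h^{-1}\Big(2\|Z^V\|+\ell^{-1}\max_{V'}\|Z^{V'}\|\Big)+\ell^{-1}h^{4\beta_0-1}.
\end{align*}

Call $V$ \emph{dominated} if for every $a$ there is $a'$, independent of $\eta$, such that $\max_{i\ge1}\|Z^{V_i}\|\le\ell^{a'}$ implies $\|Z^V\|\le\ell^a$. The fields $V_1,\dots,V_m$ are dominated. Take for $h$ a large power of $\ell$. The first inequality shows that dominated fields are stable under $[V_i,\cdot]$ for $i\ge1$. The second then shows that they are stable under $[V_0,\cdot]$. So every $V\in\mathcal V$ is dominated.

If $U$ is small, finitely many $V\in\mathcal V$ span $\R^d$ uniformly on $U\times O$. If $X_{s(I)}\in O$, one of them has $\|Z^V\|\ge1/(CK)>\ell^2$. Hence there is an integer $a$, independent of $\eta$, such that $\sup_I|w^*A|\ge\ell^a$ for every unit vector $w$.

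\emph{Conclusion.}
We have $|A_t-A_s|\le\ell^{-1}|t-s|^{1/4}$ on $I$. Divide $I$ into intervals $I'$ of length $h=\ell^{4(a+2)}$. For each unit vector $w$, one of them satisfies $|w^*\int_{I'}A|\ge h\ell^a/2$. So the linear map $(\psi_{I'})\mapsto\sum_{I'}(\int_{I'}A)\psi_{I'}$ has a right inverse of Euclidean norm at most $2h^{-1}\ell^{-a}$. By \eqref{eq:R}, the corresponding step function satisfies $\|\RR\psi\|\le Ch^{-2}\ell^{-a}|e|$. \qed

\section{Proof of Lemma~\ref{lem:tail}}\label{app:tail}

Let $H$ vary in a compact set, and fix $\beta\in(\frac14,\frac13)$ below it. Put $p=1/\beta$ and $1/q=\beta+\frac12$. Let $\mathbf B$ be the step-three lift of $B$, with homogeneous $p$-variation norm $\|\mathbf B\|_{p;I}$.

A shift of $W$ by $g\in\HH$ adds to $B$ the path $h$ with $\dot h=c_H|\partial|^{1/2-H}g$. Since $1/p+1/q>1$, it acts on $\mathbf B$ by the rough path translation $T_h$. This translation is continuous, and $\|T_h\mathbf B\|_{p;I}\le C(\|\mathbf B\|_{p;I}+|h|_{q\text{-var};I})$; see~\cite[Chapters~9 and~15]{FV}.

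\emph{Step 1: Forcing the exit.}
By ellipticity, each $z\in\overline\OO$ is driven out of $\overline\OO$ by the equation $\dot y=\sigma(y)\dot h$ for some smooth $h$ on $[0,1]$. By compactness and the continuity of the solution map, there are smooth paths $h_1,\dots,h_L$ and $\epsilon_1\in(0,1)$ with the following property.

Let $\epsilon\le\epsilon_1$, and call an integer $n$ \emph{calm} if $\|\mathbf B\|_{p;[n,n+\epsilon]}\le\epsilon_1$. If $n$ is calm and $X_n\in\overline\OO$, then adding one of the paths $h_l((\cdot-n)/\epsilon)$ to $B$ on $[n,n+\epsilon]$ makes the solution leave $\OO$ by time $n+\epsilon$. By \eqref{eq:R}, this modification is a shift $g_{n,l}\in\HH$ which does not change $B$ on $[0,n]$. Its norm does not depend on $n$.

\emph{Step 2: Many integers are calm.}
There is $c\in(0,\frac12]$ such that, for all $g\in\HH$,
\begin{equation}\label{eq:cm}
\sum_{T\le n<2T}|h|_{q\text{-var};[n,n+1]}\le CT^{1-c}\|g\|.
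\end{equation}
To see this, split $g$ at frequency $1$. The high-frequency part of $h$ is, up to a constant, in $W^{1/q,2}(\R)$ with norm at most $C\|g\|$. On unit intervals this space embeds in the paths of finite $q$-variation~\cite{FV06}. By the Cauchy--Schwarz inequality, this part contributes at most $CT^{1/2}\|g\|$. For the low-frequency part, $H<1$ implies that the Fourier transform of $\dot h$ is in $L^a$ for some $a\in(1,2)$, with norm at most $C\|g\|$. The Hausdorff--Young and H\"older inequalities give $\int_T^{2T}|\dot h|\le CT^{1/a}\|g\|$. This proves \eqref{eq:cm}.

Let $F=\sum_{T\le n<2T}\|\mathbf B\|_{p;[n,n+\epsilon]}$. Then $\EE F\le C\epsilon^\beta T$. Apply Borell's isoperimetric inequality to $\{F\le2\EE F\}$. With \eqref{eq:cm}, it shows that $F\le C\epsilon^\beta T+CT^{1-c/2}$ outside an event of probability at most $e^{-T^c/2}$. Fix $\epsilon$ small. For large $T$ the bound is at most $\epsilon_1T/2$, and then at least $T/2$ integers in $[T,2T)$ are calm.

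\emph{Step 3: A recursion.}
Put $u(T)=\PP(\tau>T)$. Suppose that $\tau>2T$ and that $n\in[T,2T)$ is calm. Then one of the shifts $g_{n,l}$ moves the exit time into $(n,n+1]$. The Cameron--Martin formula and H\"older's inequality give $\PP(W+g_{n,l}\in E)\le C_\vartheta\PP(E)^\vartheta$ for every $\vartheta\in(0,1)$. Hence
\[
\frac T2\big(u(2T)-e^{-T^c/2}\big)\le C\sum_{T\le n<2T}\PP(n<\tau\le n+1)^\vartheta\le CT^{1-\vartheta}u(T)^\vartheta .
\]
Taking $\vartheta$ close to $1$, we see that $u(T)=O(T^{-a})$ implies $u(T)=O(T^{-a-1/2})$. Start from $a=0$ and iterate. \qed

\end{document}
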